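\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\title{Short proofs for local rainbow colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let every vertex of $K_n$ have its own $k$-coloring of $E(K_n)$. Alon and Ben-Eliezer defined $C(n,H)$ as the least $k$ for which these colorings can be chosen so that each copy of $H$ is rainbow in the coloring of one of its vertices. We derive lower bounds from the fact that in a $k$-coloring at most $k$ elements have a color to themselves.
\begin{itemize}
\item We prove the theorem of Cheng and Xu that $C(n,K_r)=\Omega(n^{2/3})$ for all $r\geqslant 8$ by applying this fact twice. The proof takes a few lines and gives an explicit constant.
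\item We extend the argument to show $C(n,K_r)=\Omega(n^{1-3/(r-1)})$ for $r\geqslant 8$, which improves the known bounds when $r\geqslant 11$, and $C(n,K_{s,t})=\Omega(n^{2/3})$ for $t\geqslant s\geqslant 4$.
\item We recover the bounds of Cheng and Xu for paths, stars and matchings, all but one of them from a single argument.
\end{itemize}
\end{abstract}

\section{Introduction}
The fusion method of Karchmer~\cite{K} turns lower bound problems for circuits into questions of extremal combinatorics. In his survey of the method, Wigderson~\cite{W} posed the following one.

\begin{problem}\label{prob}
How many colors are needed for colorings $\chi_1,\dots,\chi_n$ of $\{0,1\}^n$ such that any three distinct vectors receive three different colors from some $\chi_i$, where $i$ is a coordinate on which they are not all equal?
\end{problem}

Alon and Ben-Eliezer~\cite{AB} considered vectors of weight two, and this led them to a problem on graphs. Assign to each vertex $v$ of $K_n$ a coloring $f_v:E(K_n)\to[k]$, not necessarily proper. Call a copy $T$ of a graph $H$ \emph{bad} if for every $v\in V(T)$, two edges of $T$ have the same color under $f_v$. Then $C(n,H)$ is the least $k$ for which some assignment has no bad copy of $H$. They asked whether the exponent of $C(n,K_r)$ tends to $1$ as $r$ grows. The known bounds for dense graphs are collected below.

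\begin{theorem}[\cite{AB,CX,JJ}]\label{thm:known}\
\begin{itemize}
\item (Alon and Ben-Eliezer) $C(n,H)=O(n^{1-2/r})$ for every fixed graph $H$ on $r$ vertices.
\item (Cheng and Xu) $C(n,K_r)=\Omega(n^{2/3})$ for $r\geqslant 8$, and $C(n,K_{s,t})=\Omega(n^{2/3})$ for $t\geqslant s\geqslant 7$.
\item (Janzer and Janzer) $C(n,K_r)=\Omega(n^{1-4/(r+2)})$ for even $r\geqslant 4$, and $C(n,K_r)=\Omega(n^{1-10/(r-3)})$ for large odd $r$.
\end{itemize}
\end{theorem}

The clique bound of Cheng and Xu was the first to pass $n^{1/2}$. Their proof counts triples of vertices by convexity. It then builds two greedy packings of monochromatic triples of edges, each covering $99\%$ of a smaller clique, and intersects them. Li, Liu, Sun, Wang and Wei~\cite{L} extended the bound to hypergraphs, starting from the same count of triples. The bounds of Janzer and Janzer answer the question of Alon and Ben-Eliezer, but they rest on a generalization of the Bondy--Simonovits theorem~\cite{J} and do not reach $n^{2/3}$ for $r\in\{8,9\}$.

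Our main purpose is to give a simpler proof of the clique bound of Cheng and Xu, in the following explicit form.

\begin{theorem}\label{thm:main}
For all integers $r\geqslant 8$ and $n\geqslant r^3$, we have
\[
C(n,K_r)>\tfrac15\lfloor n^{1/3}\rfloor^2 .
\]
In particular, $C(n,K_r)=\Omega(n^{2/3})$.
\end{theorem}

The bad clique we find has the same shape as the one in~\cite{CX}, where Hong Liu is credited with an important idea. The simplification lies in how it is found. We count the elements whose color is \emph{not} repeated, and both stages of the proof become the same observation. No convexity, packing or asymptotic estimate is needed.

The argument also extends to larger cliques and to complete bipartite graphs.

\begin{theorem}\label{thm:large}
For every integer $\ell\geqslant 2$, we have
\begin{itemize}
\item $C(n,K_r)=\Omega(n^{\ell/(\ell+1)})$ for $r\geqslant 3\ell+2$;
\item $C(n,K_{s,t})=\Omega(n^{\ell/(\ell+1)})$ for $t\geqslant s\geqslant 3\ell/2+1$, if $\ell$ is even.
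\end{itemize}
\end{theorem}

Taking $\ell=\lfloor (r-2)/3\rfloor$ gives $C(n,K_r)=\Omega(n^{1-3/(r-1)})$, which improves Theorem~\ref{thm:known} for every $r\geqslant 11$. Taking $\ell=2$ gives the bipartite bound of Cheng and Xu with $4$ in place of $7$.

Finally, we reprove their bounds for sparse graphs, which are treated case by case in~\cite{CX}.

\begin{theorem}[\cite{CX}]\label{thm:sparse}
We have $C(n,H)=\Omega(n^{\alpha})$, where
\begin{itemize}
\item $\alpha=1/5$ for $H\in\{P_4,I_4\}$;
\item $\alpha=1/3$ for $H\in\{P_5,P_6,P_7,S_4,I_5,I_6\}$;
\item $\alpha=1/2$ for $P_t$ with $t\geqslant 8$, for $S_t$ with $t\geqslant 5$, and for $I_t$ with $t\geqslant 7$.
\end{itemize}
\end{theorem}

We do not revisit their result on graphs with at least six edges, which was superseded in~\cite{JJ}.

\medskip
\noindent\textbf{Notation.} The path, star and matching with $t$ edges are $P_t$, $S_t$ and $I_t$, and $\sqcup$ denotes disjoint union. Implied constants may depend on $H$. In Sections~\ref{sec:large} and~\ref{sec:sparse}, $n$ is large in terms of $H$.

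\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:pre} contains our only lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and its proof uses nothing else. Theorems~\ref{thm:large} and~\ref{thm:sparse} are proved in Sections~\ref{sec:large} and~\ref{sec:sparse}, and Section~\ref{sec:end} gives two open problems.

\section{Preliminaries}\label{sec:pre}
To prove $C(n,H)>k$, we take arbitrary $k$-colorings $f_v$ and find a bad copy of $H$. Two distinct elements of a colored set are \emph{twins} if they have the same color. The next lemma is an elementary form of the pigeonhole principle.

\begin{lemma}\label{lem}
Let $g_1,\dots,g_p$ be $k$-colorings of a finite set $X$.
\begin{enumerate}
\item[(i)] If $|X|>pk$, then some element has a twin under each $g_i$.
\item[(ii)] If $|X|=2k$, then some two elements are twins under at least $p/(4k)$ of the $g_i$.
\end{enumerate}
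\end{lemma}

\begin{proof}
Under each $g_i$, at most $k$ elements have no twin. Hence some $x\in X$ lacks a twin under at most $pk/|X|$ of the colorings. In (i) this number is less than $1$. In (ii) it is $p/2$, so $x$ has a twin under at least $p/2$ colorings, and there are fewer than $2k$ candidates for that twin.
\end{proof}

\section{Dense graphs}

\subsection{Cliques on $8$ or more vertices}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m:=\lfloor n^{1/3}\rfloor\geqslant r$ and $k:=\lfloor m^2/5\rfloor$, so that $n-2k\geqslant 4km$ and $\binom m2>2k$.

Fix any set $B$ of $2k$ vertices. Each of the $n-2k$ vertices $a\notin B$ colors $B$ by $b\mapsto f_a(ab)$. By Lemma~\ref{lem}(ii), there are distinct $b,b'\in B$ and a set $A$ of $m$ vertices outside $B$ such that
\[
f_a(ab)=f_a(ab')\quad\text{for all }a\in A.
\]
The set $A$ spans more than $2k$ edges. By Lemma~\ref{lem}(i), among them are an edge $e$ and edges $e',e''\neq e$ such that
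\[
f_b(e)=f_b(e')\quad\text{and}\quad f_{b'}(e)=f_{b'}(e'').
\]
Since $6\leqslant r-2\leqslant m$, we can choose $r-2$ vertices of $A$ that include all ends of $e,e',e''$. Together with $b$ and $b'$ they span a copy of $K_r$, which is bad by the two displays. Hence $C(n,K_r)\geqslant k+1>m^2/5$.
\end{proof}

\subsection{Larger cliques and complete bipartite graphs}\label{sec:large}
We now join $b$ to $b'$ by longer paths, each of whose inner vertices gives one color to its two path edges. Such paths come from the auxiliary graph of Janzer and Janzer~\cite{JJ}, who close them into cycles using~\cite{J}. We treat the two ends by Lemma~\ref{lem}(i) instead. We also use Tur\'an's theorem in the following form~\cite{AS}: a graph with $N$ vertices and average degree $\delta$ has an independent set of size at least $N/(\delta+1)$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $H$ be $K_r$ or $K_{s,t}$ as in the statement, let $h:=|V(H)|$, and let $k:=\lfloor n^{\ell/(\ell+1)}/(25h)\rfloor$. As $C(n,H)$ is nondecreasing in $n$, it is enough to find a bad copy of $H$ in $K_{2n}$. Split the vertices into sets $L$ and $R$ of size $n$.

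A \emph{cherry} with center $v$ and ends $u,w$ is a path $uvw$ whose edges run between $L$ and $R$ and satisfy $f_v(uv)=f_v(vw)$. It is \emph{rich} if at least $h$ cherries have the same ends. Rich cherries will let us adjust the number of vertices at the last step.

Fewer than $hn^2$ cherries are not rich. Regard them as the edges of a graph whose vertices are the $n^2$ edges between $L$ and $R$. By Tur\'an's theorem, there is a set $F$ of at least $n^2/(3h)$ edges between $L$ and $R$ in which every cherry is rich.

Put $d:=n/(12hk)$. While there are a vertex $v$ and a color $\gamma$ such that $f_v$ gives color $\gamma$ to at least one and at most $d$ edges of $F$ at $v$, delete these edges from $F$. Each pair $(v,\gamma)$ is used at most once, so we lose at most $2nkd=n^2/(6h)$ edges, and at least $n^2/(6h)$ remain.

Consider the paths $v_0v_1\dots v_{\ell+1}$ in $F$ with $v_0\in L$ in which any three consecutive vertices form a cherry. The first edge can be any edge of $F$, and each later vertex has more than $d-\ell\geqslant d/2$ choices. The pair $(v_0,v_{\ell+1})$ takes at most $n^2$ values. So there is a family $\mathcal P$ of such paths with a common first vertex $b$ and a common last vertex $b'$, where
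\[
|\mathcal P|\geqslant\frac1{6h}\Big(\frac{n}{24hk}\Big)^{\ell}>4k .
\]
We choose a vertex set $S$ according to two cases.

\smallskip
\noindent\textbf{Case 1.} \emph{Two distinct paths $v_0\dots v_{\ell+1}$ and $w_0\dots w_{\ell+1}$ in $\mathcal P$ have $v_1=w_1$ and $v_\ell=w_\ell$.}
Let $i$ and $j$ be the first and last indices at which they differ, so $2\leqslant i\leqslant j\leqslant\ell-1$. Let $S$ consist of the vertices of both paths with indices from $i-1$ to $j+1$. Under $f_{v_{i-1}}$, both $v_{i-1}v_i$ and $v_{i-1}w_i$ have the color of $v_{i-2}v_{i-1}$. Thus $v_iv_{i-1}w_i$ is a cherry, and likewise so is $v_jv_{j+1}w_j$. Hence every vertex of $S$ is the center of a cherry of $F$ inside $S$.

\smallskip
\noindent\textbf{Case 2.} \emph{The paths in $\mathcal P$ have distinct ordered pairs $(v_1,v_\ell)$.}
These pairs give more than $2k$ distinct edges $v_1v_\ell$ of $K_{2n}$, which run between $L$ and $R$ if $\ell$ is even. By Lemma~\ref{lem}(i), one of them, $e$, has among them a twin $e'$ under $f_b$ and a twin $e''$ under $f_{b'}$. For each of $e,e',e''$ pick a path in $\mathcal P$ that gives it, and let $S$ be the set of vertices of these paths. Every vertex of $S$ other than $b,b'$ is the center of a cherry of $F$ inside $S$.

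\smallskip
In both cases $S$ is covered by at most three paths of $\mathcal P$, and it has the following properties.
\begin{itemize}
\item $|S|\leqslant 3\ell+2$. If $\ell$ is even, then $|S\cap L|,|S\cap R|\leqslant 3\ell/2+1$.
\item For each $v\in S$, two edges inside $S$ are twins under $f_v$. If $\ell$ is even, they can be taken between $L$ and $R$.
\item $S$ contains a cherry of $F$ centered in $L$ and one centered in $R$.
\end{itemize}
These last two cherries are rich, so each of $L$ and $R$ contains at least $h$ centers of cherries with both ends in $S$. Adding such centers to $S$ preserves the second property. We can therefore enlarge $S$ to exactly $r$ vertices if $H=K_r$, or to exactly $s$ vertices in $L$ and $t$ in $R$ if $H=K_{s,t}$. This gives a bad copy of $H$.
\end{proof}

\section{Sparse graphs}\label{sec:sparse}
This section proves Theorem~\ref{thm:sparse}. The bad copies again follow those of~\cite{CX}.

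\subsection{Stars, matchings and paths of length at least $5$}
Let $k:=\lfloor n^{1/(q+1)}/10\rfloor$, where $q\in\{1,2,4\}$ is given in the table below. Let $Y$ be a set of $2k$ edges that forms either a matching or a star whose center $x$ gives all of $Y$ one color. Such a star exists because $n-1\geqslant 2k^2$.

At least $n/2$ vertices are not covered by $Y$. Applying Lemma~\ref{lem}(ii) to their colorings of $Y$, we get distinct $y,y'\in Y$ and a set $A$ of at least $n/(8k)$ uncovered vertices with $f_a(y)=f_a(y')$ for all $a\in A$. In the star case also $f_x(y)=f_x(y')$.

Let $Z$ be the set of ends of $y$ and $y'$, omitting $x$ in the star case, so $|Z|$ is $4$ or $2$. Split $Z$ into $p$ groups of $q$ vertices, and combine the colorings in each group into one $k^q$-coloring. Let $X$ be the edge set in the table. In each row $|X|\geqslant|A|/3\geqslant n/(24k)>pk^q$.

By Lemma~\ref{lem}(i), there are at most $p+1$ edges of $X$ on which every $f_z$ with $z\in Z$ repeats a color. Add edges of $X$ if necessary to get exactly $p+1$. With $y$ and $y'$ they form a bad copy of the graph $H_0$ in the table.

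\begin{center}
\begin{tabular}{llccc}
\toprule
$Y$ & $X$ & $(p,q)$ & $H_0$ & $1/(q+1)$\\
\midrule
star & all edges from $x$ to $A$ & $(1,2)$ & $S_4$ & $1/3$\\
star & all edges from $x$ to $A$ & $(2,1)$ & $S_5$ & $1/2$\\
star & a spanning star in $A$ & $(1,2)$ & $P_2\sqcup P_2$ & $1/3$\\
star & a maximum matching in $A$ & $(2,1)$ & $P_2\sqcup I_3$ & $1/2$\\
matching & a maximum matching in $A$ & $(1,4)$ & $I_4$ & $1/5$\\
matching & a maximum matching in $A$ & $(2,2)$ & $I_5$ & $1/3$\\
matching & a maximum matching in $A$ & $(4,1)$ & $I_7$ & $1/2$\\
\bottomrule
\end{tabular}
\end{center}

The copy stays bad when we add edges and further vertices of $A$. Hence $C(n,H)>k$ for every fixed graph $H$ containing $H_0$. Since $P_5\supseteq P_2\sqcup P_2$ and $P_8\supseteq P_2\sqcup I_3$, this covers every graph in Theorem~\ref{thm:sparse} except $P_4$.

\subsection{The path of length $4$}
Let $k:=\lfloor n^{1/5}/3\rfloor$ and fix a set $B$ of $4k$ vertices. For each $a\notin B$, at most $2k$ vertices of $B$ have fewer than two twins under $b\mapsto f_a(ab)$. So some $b\in B$ has two twins for at least $(n-4k)/2\geqslant n/4$ vertices $a$. There are fewer than $8k^2$ candidates for the pair of twins. Thus we find distinct $b',b''\in B\setminus\{b\}$ and a set $A$ of at least $n/(32k^2)>k^3$ vertices outside $B$ with
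\[
f_a(ab)=f_a(ab')=f_a(ab'')\quad\text{for all }a\in A.
\]
As $|A|>k^3$, there are $a,a'\in A$ such that $ab$ and $a'b$ are twins under all of $f_b,f_{b'},f_{b''}$. The path $b'aba'b''$ is then bad, which completes the proof of Theorem~\ref{thm:sparse}.

\section{Concluding remarks and open problems}\label{sec:end}
The upper bound in Theorem~\ref{thm:known} shows that $C(n,K_r)=\Omega(n^{2/3})$ fails for $r\leqslant 5$. The least $r$ for which it holds is therefore $6$, $7$ or $8$, and it would be interesting to know which.

For $r\geqslant 8$, Theorems~\ref{thm:known} and~\ref{thm:large} place $C(n,K_r)$ between $n^{1-3/(r-1)}$ and $n^{1-2/r}$, up to constant factors. The constant $3$ comes from the three edges $e,e',e''$. We do not know whether it can be lowered.

\begin{thebibliography}{9}
\bibitem{AB} N. Alon and I. Ben-Eliezer. Local rainbow colorings. \emph{J. Comb.}, 2:293--304, 2011.
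\bibitem{AS} N. Alon and J. H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.
\bibitem{CX} X. Cheng and Z. Xu. Local rainbow colorings for various graphs. \emph{Electron. J. Combin.}, 31(2):P2.55, 2024. Our descriptions of its proofs refer to arXiv:2207.07532.
\bibitem{JJ} B. Janzer and O. Janzer. On locally rainbow colourings. \emph{J. Combin. Theory Ser. B}, 2024. arXiv:2304.12260.
\bibitem{J} O. Janzer. Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles. \emph{Israel J. Math.}, 253:813--840, 2023.
\bibitem{K} M. Karchmer. On proving lower bounds for circuit size. In \emph{Proc. 8th Annual Structure in Complexity Theory Conference}, 1993.
\bibitem{L} Z. Li, W. Liu, G. Sun, X. Wang and S. Wei. Local rainbow colorings of hypergraphs. arXiv:2505.07025, 2025.
\bibitem{W} A. Wigderson. The fusion method for lower bounds in circuit complexity. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~1, 1993.
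\end{thebibliography}

\end{document}
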